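\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\title{\sffamily\bfseries Quadratic twists of rank one over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
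We give a short proof of the theorem of Koymans and Pagano that a generic elliptic curve with full rational $2$-torsion over a number field has infinitely many quadratic twists of rank $1$. The proof works under weaker hypotheses.
\end{abstract}

\section{Introduction}
\subsection{Ranks of quadratic twists}
Descent bounds the rank of an elliptic curve from above, so it can certify that the rank is $0$. In this way Mazur--Rubin \cite{MR} found curves of rank $0$ over every number field. To certify rank $1$ one also needs a point. Over $\Q$ it can be supplied by the theory of Heegner points, but for a general number field the following statement remained open until 2025, when Koymans--Pagano \cite{KP2} and Zywina \cite{Zyw1} proved it independently. We will recover it as a corollary.

\begin{corollary}
\label{cRank1}
Over any number field, infinitely many elliptic curves have rank $1$.
\end{corollary}

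Zywina specializes a non-isotrivial family, and has since realized all ranks up to $4$ in this manner \cite{Zyw2}. Koymans--Pagano instead stay among the quadratic twists
$$
E^t: y^2 = (x - ta_1)(x - ta_2)(x - ta_3)
$$
of a single curve $E = E^1$, where $a_1, a_2, a_3$ are distinct elements of a number field $K$. Their result concerns the following class of curves.

\begin{mydef}[{\cite[Definition 1.2]{KP2}}]
The curve $E$ is \emph{$n$-generic} if the $a_i$ can be taken in $O_K$ so that, whenever $\{i, j, k\} = \{1, 2, 3\}$, at least $n$ prime ideals $(p)$ have the following properties. The generator $p$ is totally positive and congruent to $1$ modulo $8$, the residue field has more than $5$ elements, the valuation of $a_i - a_j$ at $p$ is odd, and $a_k - a_i$ is a non-zero square modulo $p$.
\end{mydef}

\begin{theorem}[{\cite[Theorem 1.3]{KP2}}]
\label{tKP}
Let $E$ be a $3$-generic elliptic curve over a number field $K$. Then $\rk E^t(K) = 1$ for infinitely many $t \in K^\ast/K^{\ast 2}$.
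\end{theorem}

Our aim is a simple proof of Theorem \ref{tKP}. With no extra effort, it gives a more general statement. For $\{i, j, k\} = \{1, 2, 3\}$ put $\Delta_k := (a_k - a_i)(a_k - a_j)$.

\begin{theorem}
\label{tMain}
Let $K$ be a number field and let $E: y^2 = (x - a_1)(x - a_2)(x - a_3)$ with $a_1, a_2, a_3 \in K$ distinct. Suppose that
\begin{enumerate}
\item[$(H1)$] the classes of $\Delta_1, \Delta_2, \Delta_3$ in $K^\ast/K^{\ast 2}$ are all non-trivial, and they are not all equal;
\item[$(H2)$] some quadratic twist of $E$ has a $2$-Selmer group of odd dimension.
\end{enumerate}
Then $\rk E^t(K) = 1$ and $\Sha(E^t/K)[2] = 0$ for infinitely many $t \in K^\ast/K^{\ast 2}$.
\end{theorem}

Both hypotheses already hold for $1$-generic curves, by Lemma \ref{lGeneric}. Koymans--Pagano ask whether Theorem \ref{tKP} extends to all curves with full rational $2$-torsion covered by Smith's theorem on the distribution of $2^\infty$-Selmer groups. As $-\Delta_1 \Delta_2 \Delta_3$ is a square, $(H1)$ is precisely Smith's condition \cite[Section 3.1]{Smi}. So the answer is positive under $(H2)$, a hypothesis that is necessary for the existence of a twist of rank $1$ with finite Tate--Shafarevich group.

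\subsection{Method of proof}
We keep the framework of \cite{KP1, KP2}. If
$$
t = d(c - a_1 d)(c - a_2 d)(c - a_3 d),
$$
then $E^t$ has a visible rational point. By a theorem of Kai \cite{Kai}, the four factors can be made prime away from a finite set of places $S$, with prescribed behavior on $S$. That behavior defines an auxiliary Selmer group. If this group has dimension $s$, and its restriction to the four new primes has rank $r$, then Hilbert reciprocity gives
$$
\dim_{\FF_2} \Sel^2(E^t/K) \leq s + 8 - 2r.
$$

The closest earlier works are \cite{KP2} and its extension to hyperelliptic Jacobians by Koymans--Morgan \cite{KM}. The bulk of \cite{KP2} is spent on building an auxiliary Selmer group of dimension exactly $5$, with a basis ramified in a prescribed way at places of multiplicative reduction. The Selmer group is first made small, together with three subspaces of a relaxed Selmer group, and is then enlarged and cut back twice using seventeen more primes. In genus $1$, and with a different notion of genericity, \cite{KM} shortens this step using ideas of Harpaz \cite{Har}. It still prescribes both the dimension of the Selmer group and its behavior at multiplicative places.

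We work in the opposite order, and use only primes of good reduction. \emph{First} we write down five Selmer classes that force $r \geq 5$, paying no attention to the rest of the Selmer group. They become trivial over a multiquadratic field $F$. \emph{Then} we add primes that split completely in $F$. Such primes cannot disturb the five classes, and a minimality argument shows that they bring $s$ down to at most $6$. Hence $\dim_{\FF_2} \Sel^2(E^t/K) \leq 4$, and parity finishes the proof. We never have to compute the auxiliary Selmer group, and we need no relaxed Selmer groups, no equations over finite fields and no bound for the torsion of twists.

In place of multiplicative primes we use auxiliary primes that divide one of the forms $c - a_i d$. This device comes from Swinnerton-Dyer's method \cite{CSS}, and it is also used by Zywina \cite{Zyw1, Zyw2}, whom we follow in applying Kai's theorem over $S$-integers. Lowering Selmer ranks by well-chosen primes is the method of \cite{MR}; for curves with rational $2$-torsion and no cyclic $4$-isogeny, see \cite{Kla} and \cite[Section 5]{KP1}. Apart from class field theory and standard $2$-descent, we quote just two results: Kai's theorem and Kramer's parity formula.

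\subsection{Layout of the paper}
Section \ref{sBackground} collects the tools. Theorem \ref{tMain} is proved in Section \ref{sMain}: Theorem \ref{tReduction} reduces it to the existence of an auxiliary twist, and Theorem \ref{tAuxiliary} constructs one. Section \ref{sGeneric} derives Theorem \ref{tKP} and Corollary \ref{cRank1}.

\section{Background theory}
\label{sBackground}
After scaling and translating $x$, which multiplies each $\Delta_k$ by a square, we may assume that the $a_i$ are non-zero elements of $O_K$. Let $T$ be any finite set of places that contains the archimedean places and the divisors of $6 a_1 a_2 a_3 \Delta_1 \Delta_2 \Delta_3$, and for which the ring of $T$-integers $O_{K, T}$ is a principal ideal domain. All dimensions are over $\FF_2$. We write $u \sim u'$ if $u/u'$ is a square in the field at hand.

\subsection{Descent}
Let $V \subseteq \FF_2^3$ be the plane of vectors with coordinate sum $0$. Its non-zero elements are
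$$
e_1 = (0, 1, 1), \qquad e_2 = (1, 0, 1), \qquad e_3 = (1, 1, 0).
$$
The dot product is non-degenerate on $V$, and $e_k^\perp = \langle e_k \rangle$. For a field $M \supseteq K$ we put
$$
H(M) := \{(z_1, z_2, z_3) \in (M^\ast/M^{\ast 2})^3 : z_1 z_2 z_3 = 1\} = M^\ast/M^{\ast 2} \otimes V = \mathrm{Hom}_{\mathrm{cont}}(G_M, V).
$$
Thus $u \otimes e_k$ is the triple with $1$ in position $k$ and $u$ in the other two positions.

For $t \in M^\ast$, identify $E^t[2]$ with $V$ by sending $P_k := (ta_k, 0)$ to $e_k$. Then $H(M) = H^1(G_M, E^t[2])$, and the Kummer map $\delta_t: E^t(M)/2E^t(M) \hookrightarrow H(M)$ is
$$
\delta_t(x, y) = (x - ta_1, \ x - ta_2, \ x - ta_3),
$$
where a vanishing coordinate is replaced by the product of the other two \cite[Proposition X.1.4]{Sil}. In particular
\begin{equation}
\label{eTorsion}
\delta_t(P_k)_k = \Delta_k, \qquad \delta_t(P_k)_j = t(a_k - a_j) \quad \text{for } j \neq k.
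\end{equation}
For a place $v$ and $t \in K_v^\ast$, the group $W_v(t) := \delta_t(E^t(K_v))$ depends only on the square class of $t$. For $t \in K^\ast$, the Selmer group $\Sel^2(E^t/K)$ consists of the $z \in H(K)$ that lie in $W_v(t)$ for all $v$.

We let Hilbert symbols take values in $\FF_2$, and define a pairing on $H(K_v)$ by
$$
\langle z, z' \rangle_v := \sum_{i = 1}^3 (z_i, z_i')_v = (z_1, z_2')_v + (z_2, z_1')_v.
$$
Let $v$ be an odd finite place. If $u \in K_v^\ast$ has even valuation, we put $\chi_v(u) := 0$ if $u$ is a square and $\chi_v(u) := 1$ otherwise, so that $(u, u')_v = \chi_v(u) \, v(u')$. For $z \in H(K_v)$, let $\partial_v z \in V$ be the vector of valuations modulo $2$. The class $z$ is unramified exactly when $\partial_v z = 0$. In that case $z(\Frob_v) = (\chi_v(z_i))_i$ and
\begin{equation}
\label{eTame}
\langle z, z' \rangle_v = z(\Frob_v) \cdot \partial_v z'.
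\end{equation}

\begin{lemma}
\label{lLocal}
Let $v$ be a place of $K$ and let $t \in K_v^\ast$.
\begin{enumerate}
\item[$(i)$] The group $W_v(t)$ is isotropic for $\langle -, - \rangle_v$. It has order $4$ if $v$ is finite and odd.
\item[$(ii)$] If $v \notin T$ and $v(t)$ is even, then $W_v(t) = \ker \partial_v$.
\item[$(iii)$] If $v \notin T$ and $v(t)$ is odd, then $\partial_v: W_v(t) \to V$ is an isomorphism, and it sends $\delta_t(P_k)$ to $e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Our pairing is the local Tate pairing. Isotropy of the Kummer image, and its description $(ii)$ at odd places of good reduction, are standard; see \cite[Section 4]{PR}. If $v$ is finite and odd, then multiplication by $2$ is bijective on a subgroup of finite index in $E^t(K_v)$, whence $|W_v(t)| = |E^t(K_v)[2]| = 4$. Now $(iii)$ follows from \eqref{eTorsion}.
\end{proof}

\subsection{Parity}
\begin{lemma}[Kramer]
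\label{lParity}
For all $t \in K^\ast$ we have
$$
\dim \Sel^2(E^t/K) \equiv \dim \Sel^2(E/K) + \sum_{v \in T} \dim \frac{W_v(1)}{W_v(1) \cap W_v(t)} \pmod 2.
$$
\end{lemma}

\begin{proof}
With the sum taken over all places, this is Kramer's formula \cite{Kra}, in the form given in \cite[Theorem 2.7 and Lemma 2.9]{MR}. By Lemma \ref{lLocal}, a place outside $T$ contributes $0$ or $2$.
\end{proof}

\subsection{Selmer groups of partial twists}
As in \cite{KP1, KP2}, it is convenient to allow local conditions that need not come from a global twist.

\begin{mydef}
A \emph{partial twist} is a tuple $\tau = (\tau_v)_{v \in S}$, where $S \supseteq T$ is a finite set of places and $\tau_v \in K_v^\ast/K_v^{\ast 2}$ is trivial for $v \in T$ and has odd valuation for $v \in S - T$. Its Selmer group is the finite group
$$
\Sel(\tau) := \{z \in H(K) : z \in W_v(\tau_v) \text{ for } v \in S, \ \ \partial_v z = 0 \text{ for } v \notin S\}.
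$$
\end{mydef}

If $t \in K^\ast$ has class $\tau_v$ at each $v \in S$ and even valuation elsewhere, then $\Sel(\tau) = \Sel^2(E^t/K)$ by Lemma \ref{lLocal}$(ii)$. The next lemma is the elementary half of a familiar comparison, cf.\ \cite[Section 3]{MR} and \cite[Lemma 3.27]{Har}.

\begin{lemma}
\label{lCompare}
Let $\tau'$ be a partial twist that extends $\tau$ by $n$ new primes $v_1, \dots, v_n$. Consider
$$
\ev: \Sel(\tau) \to V^n, \ \ z \mapsto (z(\Frob_{v_i}))_i, \qquad \quad \partial: \Sel(\tau') \to V^n, \ \ z' \mapsto (\partial_{v_i} z')_i.
$$
These maps have the same kernel, and their images are orthogonal. Consequently, if $\ev$ has rank $r$, then
$$
\dim \Sel(\tau') \leq \dim \Sel(\tau) + 2n - 2r,
$$
with equality only if $\mathrm{im}(\partial) = \mathrm{im}(\ev)^\perp$.
\end{lemma}

\begin{proof}
The two Selmer groups have the same local conditions away from the $v_i$. By Lemma \ref{lLocal}$(iii)$, both kernels consist of the classes that satisfy these common conditions and are trivial at every $v_i$. The common conditions are isotropic, so for $z \in \Sel(\tau)$ and $z' \in \Sel(\tau')$, Hilbert reciprocity and \eqref{eTame} give
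$$
0 = \sum_v \langle z, z' \rangle_v = \sum_{i = 1}^n z(\Frob_{v_i}) \cdot \partial_{v_i} z'.
$$
Thus $\dim \ker(\partial) = \dim \Sel(\tau) - r$ and $\dim \mathrm{im}(\partial) \leq \dim \mathrm{im}(\ev)^\perp = 2n - r$.
\end{proof}

\subsection{Prime values of linear forms}
Our input from additive combinatorics is the following case of \cite[Proposition 13.2]{Kai}, in the formulation of \cite[Section 2]{Zyw2}. It is the number field analogue of \cite[Proposition 1.2]{HSW}.

\begin{theorem}[Kai]
\label{tKai}
Let $b_0, \dots, b_3 \in O_K$ be distinct. Let $S$ be a finite set of places that contains the archimedean places and the divisors of $6 \prod_{l < m} (b_l - b_m)$, and for which $O_{K, S}$ is a principal ideal domain. Fix non-empty open sets $U_v \subseteq K_v^2$ for finite $v \in S$, and $U_v \subseteq K_v$ for archimedean $v$. Then there are non-zero $\lambda, \mu \in O_{K, S}$ such that
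\begin{itemize}
\item $(\lambda, \mu) \in U_v$ for finite $v \in S$, and $\lambda/\mu \in U_v$ for archimedean $v$;
\item the elements $\lambda - b_m \mu$ generate four distinct non-zero prime ideals of $O_{K, S}$.
\end{itemize}
\end{theorem}

We apply it to the forms
$$
L_0(c, d) := d, \qquad L_m(c, d) := c - a_m d \quad (m = 1, 2, 3), \qquad L := L_0 L_1 L_2 L_3.
$$

\begin{corollary}
\label{cKai}
Let $S \supseteq T$ be a finite set of places. For each finite $v \in S$, let $Q_v \in K_v^2$ satisfy $L(Q_v) \neq 0$. Then there is $Q \in K^2$ such that $L(Q)$ is totally positive, $L_m(Q) \sim L_m(Q_v)$ in $K_v$ for all $m$ and all finite $v \in S$, and $L_0(Q), \dots, L_3(Q)$ generate distinct non-zero prime ideals of $O_{K, S}$.
\end{corollary}

\begin{proof}
Put $N := a_1 a_2 a_3$, $b_0 := 0$ and $b_m := N/a_m$ for $m = 1, 2, 3$. The $a_m$ and the differences of the $b_m$ are $T$-units. For $Q = (N\mu, \lambda)$ we have $L_0(Q) = \lambda$ and $L_m(Q) = -a_m(\lambda - b_m \mu)$ for $m = 1, 2, 3$. The requirement at each finite $v \in S$ is a non-empty open condition on $(\lambda, \mu)$. At a real place $L(Q) > 0$ as soon as $N\mu/\lambda > \max_m a_m$, which is a non-empty open condition on $\lambda/\mu$. So Theorem \ref{tKai} applies.
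\end{proof}

\section{Additive combinatorics and descent}
\label{sMain}
In this section we prove Theorem \ref{tMain}.

\subsection{Reduction step}
\begin{mydef}
An \emph{auxiliary twist} is a partial twist $\tau = (\tau_v)_{v \in S}$ for which there exist points $Q_v \in K_v^2$ with $L(Q_v) \sim \tau_v$, one for each $v \in S - T$, and $S$-units $x_0, x_1, x_2, x_3$ that are squares at all places of $T$, such that:
\begin{enumerate}
\item[$(A1)$] for $k \in \{0, 1, 2, 3\}$ and $m \in \{1, 2, 3\}$ we have
$$
\sum_{v \in S - T} (x_k, L_m(Q_v))_v =
\begin{cases}
1 & \text{if } k = 0 \text{ or } k = m, \\
0 & \text{otherwise;}
\end{cases}
$$
\item[$(A2)$] $\Sel(\tau)$ contains the group
\begin{equation}
\label{eZ}
Z := \langle x_0 \otimes e_1, \ x_0 \otimes e_2, \ x_1 \otimes e_1, \ x_2 \otimes e_2, \ x_3 \otimes e_3 \rangle;
\end{equation}
\item[$(A3)$] $\dim \Sel(\tau) \leq 6$.
\end{enumerate}
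\end{mydef}

\begin{theorem}
\label{tReduction}
Suppose that $\dim \Sel^2(E/K)$ is odd and that an auxiliary twist exists. Then there is $t \in K^\ast$, of odd valuation at some prime outside $T$, with $\rk E^t(K) = 1$ and $\Sha(E^t/K)[2] = 0$.
\end{theorem}

\begin{proof}
For finite $v \in T$ take $Q_v := (1, \eta_v^2)$, with $\eta_v \in K_v^\ast$ so small that every $L_m(Q_v)$ is a square. Let $Q = (c, d)$ be given by Corollary \ref{cKai}. Write $q_m := L_m(Q)$, let $\fq_m \notin S$ be the corresponding prime, and put $t := q_0 q_1 q_2 q_3$. Then $t$ has class $\tau_v$ at every $v \in S$, has valuation $1$ at $\fq_0, \dots, \fq_3$, and is a unit elsewhere. Hence $\Sel^2(E^t/K) = \Sel(\tau')$ for an extension $\tau'$ of $\tau$ by these four primes.

\emph{Upper bound.} Let $m \in \{1, 2, 3\}$. Hilbert reciprocity for $(x_k, q_m)$ says that $\chi_{\fq_m}(x_k)$ equals the sum in $(A1)$. So for $f \in V$ and $\nu_1, \nu_2, \nu_3 \in \FF_2$, the class
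$$
z = x_0 \otimes f + \sum_{k = 1}^3 x_k \otimes \nu_k e_k \in Z \qquad \text{satisfies} \qquad z(\Frob_{\fq_m}) = f + \nu_m e_m.
$$
If these three values vanish, then $f \in \langle e_1 \rangle \cap \langle e_2 \rangle = 0$, and then every $\nu_m$ is $0$. By $(A2)$, the map $\ev$ of Lemma \ref{lCompare} therefore has rank at least $5$. With $(A3)$ we obtain
$$
\dim \Sel^2(E^t/K) \leq 6 + 8 - 10 = 4.
$$
Since $t$ is a square at all places of $T$, this dimension is odd by Lemma \ref{lParity}. So it is at most $3$.

\emph{Lower bound.} The point $P := (tc/d, \, t^2/d^2)$ lies on $E^t$, and
$$
\delta_t(P) = (q_2 q_3, \ q_1 q_3, \ q_1 q_2).
$$
The map $(\partial_{\fq_0}, \partial_{\fq_1}) \circ \delta_t$ sends $P_1, P_2, P$ to the independent vectors $(e_1, e_1), (e_2, e_2), (0, e_1)$. Therefore
$$
3 \leq \dim E^t(K)/2E^t(K) \leq \dim \Sel^2(E^t/K) \leq 3.
$$
It follows that $\Sha(E^t/K)[2] = 0$ and that $\rk E^t(K) = \dim E^t(K)/2E^t(K) - 2 = 1$.
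\end{proof}

\subsection{Construction of an auxiliary twist}
\begin{theorem}
\label{tAuxiliary}
If $(H1)$ holds, then an auxiliary twist exists.
\end{theorem}

\begin{proof}
We choose in turn the elements $x_k$, the points $Q_v$ at the primes dividing them, and the remaining primes of $S$. By $(H1)$, for each $k \in \{1, 2, 3\}$ we can fix an index $j = j(k)$ such that $\Delta_j$ and $\Delta_k$ are independent in $K^\ast/K^{\ast 2}$. We write $i = i(k)$ for the third index.

\subsubsection*{Choosing four elements}
Every ray class contains infinitely many primes. So, given a finite set of places and an ideal $\mathfrak{a}$ prime to it, there are infinitely many primes $\fp$ for which $\mathfrak{a} \fp$ has a generator that is a square at all these places. The primes chosen below are taken distinct and outside $T$.

Start with a prime $\fp_0 = (x_0)$ such that $x_0$ is a square at the places of $T$. For $k = 1, 2, 3$ in turn, proceed as follows. The classes of $\Delta_j, \Delta_k, x_0, \dots, x_{k - 1}$ are independent, as one sees from the valuations at $\fp_0, \dots, \fp_{k - 1}$. By the Chebotarev density theorem there is a prime $\fp_k$ at which $\Delta_k, x_0, \dots, x_{k - 1}$ are squares and $\Delta_j$ is not. Then pick a prime $\fp_k'$ such that $\fp_k \fp_k' = (x_k)$, with $x_k$ a square at the places of $T$ and at the primes dividing $x_0 \cdots x_{k - 1}$.

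If $u$ is a $T$-unit or one of $x_0, \dots, x_{k - 1}$, then Hilbert reciprocity for $(u, x_k)$ gives $\chi_{\fp_k'}(u) = \chi_{\fp_k}(u)$. Similarly $\chi_{\fp_0}(u) = 0$ for every $T$-unit $u$. Hence:
\begin{enumerate}
\item[$(C1)$] each $x_k$ is a square at the places of $T$ and at the primes dividing $x_l$ for $l \neq k$;
\item[$(C2)$] all $T$-units are squares at $\fp_0$;
\item[$(C3)$] for $k \in \{1, 2, 3\}$, at both $\fp_k$ and $\fp_k'$ the element $\Delta_k$ is a square and $\Delta_j$ is not.
\end{enumerate}

\subsubsection*{Choosing local points}
We now define $Q_v$, and with it $\tau_v := L(Q_v)$, at these seven primes.
\begin{itemize}
\item At $v = \fp_0$ take $Q_v := (\epsilon, \epsilon x_0)$, where $\epsilon$ is a non-square unit. Then $L_0 = \epsilon x_0$ and $L_1 \sim L_2 \sim L_3 \sim \epsilon$ at $Q_v$, so $\tau_v \sim x_0$.
\item At $v = \fp_k'$ take $Q_v := (1, (a_k - a_j) x_k)$. Then $L_1 \sim L_2 \sim L_3 \sim 1$ at $Q_v$, so $\tau_v \sim (a_k - a_j) x_k$.
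\item At $v = \fp_k$ with $k \geq 1$, let $Q_v$ be the solution of $L_i = 1$, $L_j = -x_k$. At this point
$$
L_0 = \frac{1 + x_k}{a_j - a_i} \sim a_j - a_i, \qquad L_k = -x_k + (a_j - a_k) L_0 \sim \Delta_j,
$$
so again $\tau_v \sim (a_k - a_j) x_k$.
\end{itemize}
Call the resulting partial twist $\tau^0$. It satisfies $(A1)$. Indeed, by $(C1)$ only the primes dividing $x_k$ contribute to the sum. For $k = 0$ we get $(x_0, \epsilon)_{\fp_0} = 1$. For $k \geq 1$ the prime $\fp_k'$ contributes nothing, and the contributions of $\fp_k$ for $m = i, j, k$ are respectively
$$
(x_k, 1)_{\fp_k} = 0, \qquad (x_k, -x_k)_{\fp_k} = 0, \qquad (x_k, \Delta_j)_{\fp_k} = 1.
$$

Put $F := K(\sqrt{x_0}, \sqrt{x_1}, \sqrt{x_2}, \sqrt{x_3})$. Let $\mathcal{F}$ be the set of partial twists that extend $\tau^0$ by finitely many primes, possibly none, that split completely in $F$. At such a prime $v$ we take $Q_v := (1, \pi_v)$, where $\pi_v$ is a uniformizer in the class $\tau_v$. Then $L(Q_v) \sim \tau_v$. As the $x_k$ are squares at $v$, every $\tau \in \mathcal{F}$ satisfies $(A1)$.

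\subsubsection*{Verification of $(A2)$}
We claim that for every $\tau \in \mathcal{F}$ the group $Z$ of \eqref{eZ} satisfies
\begin{equation}
\label{eKernel}
Z = \ker\big(\Sel(\tau) \to H(F)\big).
\end{equation}
By Kummer theory, the kernel of $H(K) \to H(F)$ consists of the classes $z = \sum_{k = 0}^3 x_k \otimes f_k$ with $f_k \in V$. Such a class is unramified outside our seven primes, and it is trivial at the places of $T$ and at the primes that split completely in $F$. So only the conditions at the primes $v \mid x_k$ matter, and there $z$ restricts to $x_k \otimes f_k$ by $(C1)$.

At $v = \fp_0$, equation \eqref{eTorsion} and $(C2)$ give $\delta_{\tau_v}(P_l) = x_0 \otimes e_l$ for all $l$, so there is no condition on $f_0$. Now let $k \geq 1$ and $v \in \{\fp_k, \fp_k'\}$. By \eqref{eTorsion} and $(C3)$, the $k$th coordinate of $\delta_{\tau_v}(P_k)$ is $\Delta_k \sim 1$ and its $j$th coordinate is $\tau_v (a_k - a_j) \sim x_k$. Thus $x_k \otimes e_k = \delta_{\tau_v}(P_k) \in W_v(\tau_v)$. On the other hand $x_k \otimes e_j \notin W_v(\tau_v)$. For by Lemma \ref{lLocal}$(iii)$ it would have to equal $\delta_{\tau_v}(P_j)$, whose $j$th coordinate is the non-square $\Delta_j$. So the condition at $v$ is $f_k \in \langle e_k \rangle$. This proves \eqref{eKernel}, and in particular $(A2)$.

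\subsubsection*{Decreasing the rank}
For $\tau \in \mathcal{F}$, let $X(\tau)$ be the image of $\Sel(\tau)$ in $H(F) = \mathrm{Hom}_{\mathrm{cont}}(G_F, V)$. By \eqref{eKernel} we have $\dim \Sel(\tau) = 5 + \dim X(\tau)$. Let $n$ be the least value of $\dim X(\tau)$ on $\mathcal{F}$, and call $\tau$ \emph{minimal} if it attains this value. To obtain $(A3)$ we must show that $n \leq 1$. Suppose that $n \geq 2$.

Let $\tau = (\tau_v)_{v \in S}$ be minimal. For $\sigma \in G_F$, let $\ev_\sigma: X(\tau) \to V$ be evaluation at $\sigma$. Choose a prime $\fr \notin S$ whose Frobenius element agrees with $\sigma$ on the maximal multiquadratic extension of $K$ unramified outside $S$. This finite extension contains $F$, the $\sqrt{\Delta_k}$, and the square roots of the coordinates of all classes in $\Sel(\tau)$. In particular $\fr$ splits completely in $F$. Extending $\tau$ by any uniformizer at $\fr$ gives a partial twist $\tau^\sigma \in \mathcal{F}$, and Lemma \ref{lCompare} yields
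\begin{equation}
\label{eStep}
n \leq \dim X(\tau^\sigma) \leq n + 2 - 2 \, \mathrm{rank}(\ev_\sigma).
\end{equation}
So every $\ev_\sigma$ has rank at most $1$. We deduce that
\begin{equation}
\label{eLine}
\text{for every minimal } \tau \text{ there is an index } k \text{ with } X(\tau) \subseteq F^\ast/F^{\ast 2} \otimes e_k.
\end{equation}
Indeed, the maps $\ev_\sigma$ are closed under addition. If two non-zero ones have different images, then they have the same kernel, since otherwise their sum would have rank $2$. So if two different images occur, then all non-zero $\ev_\sigma$ have the same kernel, because the image of each differs from one of those two. This kernel has dimension $n - 1 \geq 1$ and its elements vanish on all of $G_F$, which is absurd. Hence only one image $\langle e_k \rangle$ occurs, which is \eqref{eLine}.

Fix a minimal $\tau$ and its index $k$. The $T$-unit $\Delta_k$ is not a square in $K$ by $(H1)$. It is not a square in $F$ either, since every non-empty product of distinct $x_l$ has odd valuation at a prime outside $T$. A group is never the union of two proper subgroups, so some $\sigma \in G_F$ both moves $\sqrt{\Delta_k}$ and has $\ev_\sigma \neq 0$. For this $\sigma$ there is equality throughout \eqref{eStep}, so $\tau^\sigma$ is minimal too. We draw two conclusions from Lemma \ref{lCompare}.

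First, $X(\tau^\sigma)$ contains $\ker(\ev_\sigma)$, a non-zero subgroup of $F^\ast/F^{\ast 2} \otimes e_k$. Hence \eqref{eLine} holds for $\tau^\sigma$ with the same index $k$. In other words, $z_k$ is a square in $F$ for every $z \in \Sel(\tau^\sigma)$.

Second, by the case of equality, $\partial_\fr$ maps $\Sel(\tau^\sigma)$ onto $e_k^\perp = \langle e_k \rangle$. Take $z \in \Sel(\tau^\sigma)$ with $\partial_\fr z = e_k$. Lemma \ref{lLocal}$(iii)$ and \eqref{eTorsion} show that $z_k \sim \Delta_k$ in $K_\fr$, and this is a non-square by the choice of $\sigma$. But $F$ embeds in $K_\fr$, so $z_k$ is not a square in $F$.

This contradiction shows that $n \leq 1$. Any minimal $\tau$ is therefore an auxiliary twist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Twisting multiplies each $\Delta_k$ by a square, so it preserves $(H1)$. By $(H2)$ we may thus assume that $\dim \Sel^2(E/K)$ is odd. Theorems \ref{tAuxiliary} and \ref{tReduction} then give a twist $E^t$ of the required kind, with $t$ of odd valuation at a prime outside $T$. Since $T$ may be taken arbitrarily large, infinitely many square classes $t$ arise.
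\end{proof}

\section{Proof of Theorem \ref{tKP} and Corollary \ref{cRank1}}
\label{sGeneric}
Genericity enters only through the following lemma.

\begin{lemma}
\label{lGeneric}
Let $a_1, a_2, a_3 \in O_K$ be distinct. Suppose that there are odd finite places $w$ and $w'$ such that $w(a_1 - a_2)$ and $w'(a_1 - a_3)$ are odd, while $w(a_1 - a_3) = w'(a_1 - a_2) = 0$. Then $E$ satisfies $(H1)$ and $(H2)$.
\end{lemma}

\begin{proof}
The element $a_2 - a_3$ is a unit at $w$ and at $w'$. So the valuations of $(\Delta_1, \Delta_2, \Delta_3)$ modulo $2$ are $(1, 1, 0)$ at $w$ and $(1, 0, 1)$ at $w'$. This gives $(H1)$.

For $(H2)$, put $\beta := a_1 - a_3$ and let $\epsilon$ be a non-square unit of $K_w$. Let $u$ be any unit of $K_w$, and let $z = \delta_u(x, y)$ for a point $(x, y) \in E^u(K_w)$. If $w(x - ua_1) > 0$, then $z_3 = x - ua_3 \sim u\beta$. Otherwise $(x - ua_2)/(x - ua_1) \equiv 1 \bmod w$, so $z_3 = z_1 z_2 \sim 1$. The first case occurs for $P_1$. Hence the third coordinate maps $W_w(u)$ onto the group generated by the class of $u\beta$.

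For $u = \beta$ we get $W_w(\beta) = \{z \in H(K_w) : z_3 = 1\}$, as both groups have order $4$. For $u = \epsilon\beta$ we then find that $W_w(\beta) \cap W_w(\epsilon\beta)$ has order $2$. The square classes $\beta$ and $\epsilon\beta$ are $1$ and $\epsilon$ in some order, so $W_w(1) \cap W_w(\epsilon)$ has index $2$ in $W_w(1)$.

Translate the $a_i$ to make them non-zero, and take $T$ as in Section \ref{sBackground}; note that $w \in T$. By weak approximation there is $t \in K^\ast$ that has class $\epsilon$ at $w$ and is a square at the other places of $T$. By Lemma \ref{lParity}, one of $\Sel^2(E/K)$ and $\Sel^2(E^t/K)$ has odd dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tKP}]
A $1$-generic curve, and a fortiori a $3$-generic one, has a model with places $w$ and $w'$ as in Lemma \ref{lGeneric}. So Theorem \ref{tMain} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cRank1}]
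Let $p$ and $q$ be distinct odd prime numbers that are unramified in $K$. The curve $E: y^2 = x(x - p)(x - q)$ satisfies the hypotheses of Lemma \ref{lGeneric} with any $w \mid p$ and $w' \mid q$. By Theorem \ref{tMain}, the twist $E^t$ has rank $1$ for infinitely many square classes $t$. Infinitely many primes occur as primes of bad reduction of these twists, so they fall into infinitely many isomorphism classes.
\end{proof}

\end{document}
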